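\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{listings}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Routing with short headers when links flap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study local failover routing under \emph{dynamic} link failures. A packet has to reach its destination in an undirected network with $m$ links, of which up to $f$ go down and come back at arbitrary times. Each router sees only its own links, and the only memory available is a rewritable header in the packet. It was known that $O(f \log m)$ header bits are enough and that $\log f$ bits are not.

We determine the required header size up to a constant factor and an additive term $\log\log m$. In every network, $f \log_2 3 + \log_2\log_2 m + O(\log f)$ bits suffice, and in some networks $f - O(\log f)$ bits are necessary. The answer is therefore $\Theta(f)$ whenever $\log\log m \leq f \leq m$. If the routing tables may be drawn at random, independently of the set of unstable links, the additive term disappears. The upper bound follows from a structural result: every connected graph has a random ear decomposition that, with probability at least $3^{-f}$, puts any given $f$ links whose removal keeps the graph connected into pairwise different ears. A lower bound linear in $f$ already holds for planar networks.
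\end{abstract}

\section{Introduction}

Recomputing routes after a link failure takes time, and packets that are under way cannot wait for it. Routers therefore hold precomputed failover rules, which choose an outgoing link based on what the router can see by itself. Most of the theory of such rules assumes that a failed link stays down. In practice, links also \emph{flap}, i.e., they alternate between working and not working. This is harder to deal with. A packet may cross a link and then find that it cannot return, and a failure that it has met once may be gone when it comes back to the same place.

Dai, Foerster, and Schmid~\cite{dfs-dynamic} formalized this setting. They showed that two unstable links already make it necessary to rewrite bits in the packet header, and that $\log f$ bits are too few for $f$ unstable links. On the other hand, a packet can list all failed links that it has seen and avoid them from then on~\cite{fcp}, which takes $O(f \log m)$ bits in a network with $m$ links. These two bounds are exponentially far apart in $f$, and they leave open whether the header must be long enough to name a link. In this paper we show that the correct dependence on $f$ is linear, and that the size of the network adds at most $\log\log m$ bits. We begin with a precise description of the model.

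\paragraph{Routing schemes}
A \emph{network} is a connected undirected graph $G = (V,E)$ with $n$ nodes, $m$ links, and a destination $t \in V$. Parallel links are allowed, loops are not. We write $\log$ for the binary logarithm and $[N]$ for $\{1,\dots,N\}$.

A \emph{routing scheme} with $N$ header values consists of a forwarding rule for each node $v \neq t$. The input of the rule is the link on which the packet arrived (or $\bot$, if the packet starts at $v$), the set of links at $v$ that are currently down, and the header $j \in [N]$ of the packet. The rule either returns a link at $v$ that is up, together with a new header, or it discards the packet. Every packet starts with header $1$. Such a scheme uses $\lceil \log N \rceil$ \emph{header bits}. In a \emph{source-matched} scheme, the rules may in addition depend on the node at which the packet started.

\paragraph{Dynamic failures}
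Let $F \subseteq E$ be a set of \emph{unstable} links, which is not known to the scheme. Each time the packet is at a node $v \neq t$, an adversary declares some of the unstable links at $v$ to be down, and then the rule of $v$ is applied. The adversary knows the scheme and the history of the packet, and it is not bound by its earlier declarations. The resulting \emph{run} ends when the packet reaches $t$ or is discarded; otherwise it is infinite.

\paragraph{Resilience}
Let $K(F)$ be the component of $G - F$ that contains $t$. A packet outside of $K(F)$ can be locked out forever, whatever the scheme does. Following the \emph{non-trap assumption} of~\cite{dfs-dynamic}, we therefore consider only runs that start in $K(F)$ and stay there, and we call them \emph{admissible}. If $G - F$ is connected, all runs are admissible. A scheme \emph{withstands} $F$ if every admissible run ends at $t$. It is \emph{$f$-resilient} if it withstands every $F \subseteq E$ with $|F| \leq f$.

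\bigskip

We denote by $h(f,m)$ the smallest number of header bits with which every network of at most $m$ links has an $f$-resilient scheme. Our goal is to determine this number.

\subsection{Our results}

\paragraph{Random ear decompositions (Section~\ref{sec:ears})}
We give a simple randomized algorithm that computes an ear decomposition of a connected graph. For every set $S$ of links whose removal keeps the graph connected, the links of $S$ end up in pairwise different ears with probability at least $3^{-|S|}$. This bound does not depend on the size of the graph or on the lengths of the ears.

\paragraph{Upper bound (Section~\ref{sec:routing})}
We show that
$$h(f,m) \leq f \log 3 + \log\log m + O(\log f).$$
The header of our scheme is a counter that selects one ear decomposition from a fixed list. The scheme is not source-matched and makes no assumption on the connectivity of the network. For constant $f$, it shortens the header from $O(\log m)$ to $\log\log m + O(1)$ bits.

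\paragraph{Lower bounds (Sections~\ref{sec:planar} and~\ref{sec:girth})}
We construct networks of size polynomial in $f$ in which every $f$-resilient scheme needs $f - O(\log f)$ bits, and planar networks of size $O(f)$ in which it needs $\lfloor f/3 \rfloor$ bits. Both bounds hold for source-matched schemes. They use only sets $F$ for which $G - F$ is connected.

\paragraph{Tightness (Section~\ref{sec:summary})}
Together, these results give $h(f,m) = \Theta(f)$ for $\log\log m \leq f \leq m$. If the scheme may be drawn at random and has to withstand each single $F$ with constant probability, then $\Theta(f)$ is the answer for all $f \leq m$. We do not determine the leading constant, which lies between $1$ and $\log 3 \approx 1.585$. Nor do we decide whether the term $\log\log m$ is needed for $f$-resilience when $f$ is very small.

\subsection{Related work}

The theory of local failover routing began with permanent failures. Feigenbaum et al.~\cite{feigenbaum} showed that, without header bits, one failure can always be tolerated but arbitrary sets of failures cannot. Bentert and Schmid~\cite{bentert} recently gave a polynomial-time algorithm for recognizing the networks in which they can. Chiesa et al.~\cite{chiesa} showed that three header bits suffice for $k-1$ permanent failures in a $k$-edge-connected network.

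The work closest to ours is that of Dai, Foerster, and Schmid~\cite{dfs-dynamic,dfs-ears} on dynamic failures. In addition to the lower bounds mentioned above, they show in~\cite{dfs-dynamic} that one unstable link can be handled without header bits, and that $\log k$ bits suffice for $k-1$ unstable links in a $k$-edge-connected network. In~\cite{dfs-ears} they use ear decompositions to handle two unstable links in planar networks. For general networks and general $f$, we are not aware of an upper bound that improves substantially on listing the failed links, as in the failure-carrying packets of Lakshminarayanan et al.~\cite{fcp}.

Header sizes are well understood for permanent failures in \emph{directed} networks. After a lower bound by van den Akker and Foerster~\cite{akker}, Kawashima, Kitamura, and Izumi~\cite{kawashima} showed that $\Theta(f \log(n/f))$ bits are necessary and sufficient for $3 \leq f \leq 3(n-1)/8$. Harada et al.~\cite{harada} showed that $\log n - O(1)$ bits are needed already for $f = 2$. Our lower bounds follow the pattern of these papers: every wrong turn leads back to the source, so the header has to encode an entire route. Our contribution there is to obtain this behavior in undirected networks, by letting unstable links play the role of one-way links. Our upper bound shows that the factor $\log(n/f)$ does not carry over.

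Two further ideas that we use are classical. Protecting against a single failure by walking back along an ear underlies the pairs of trees of Itai and Rodeh~\cite{itai} and of M\'edard et al.~\cite{medard}. The analysis of our sampling algorithm is in the spirit of Karger's contraction algorithm~\cite{karger} and, more closely, of the feedback vertex set algorithm of Becker, Bar-Yehuda, and Geiger~\cite{becker}, which also suppresses nodes of degree two and then samples an edge.

\section{Random ear decompositions}\label{sec:ears}

In this section, we prove the graph-theoretic result behind our routing scheme. As networks may have bridges, we work with a slightly extended notion of ear decomposition.

\paragraph{Ears}
Let $H$ be a connected graph containing $t$. An \emph{ear decomposition} of $H$ builds $H$ from the single node $t$ by adding \emph{ears} one at a time. There are two kinds of ears.
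\begin{itemize}
\item A \emph{two-sided} ear is a path with at least one link, whose ends are already present and whose links and inner nodes are new. The two ends may coincide, in which case the ear is a cycle.
\item A \emph{pendant} ear is a new node together with one link that joins it to a node already present.
\end{itemize}
Every node other than $t$ is new in exactly one ear.

A set $S$ of links is \emph{non-separating} in $H$ if $H - S$ is connected. An ear decomposition \emph{splits} $S$ if every two-sided ear contains at most one link of $S$ and no pendant ear contains a link of $S$.

\begin{theorem}\label{thm:ears}
Given a network $G$, the algorithm in Listing~\ref{alg:ears} computes a random ear decomposition of $G$ in polynomial time. Every non-separating set $S$ is split by this decomposition with probability at least $3^{-|S|}$.
\end{theorem}

The algorithm finds the ears in reverse order, by taking the graph apart. It does not know $S$, and the danger is that it removes an ear without which $S$ separates the graph. We first identify a set of possible ears in which such harmful choices are not much more frequent than the ears that contain a link of $S$.

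\subsection{Threads and cores}

Throughout this subsection, $H$ is a connected graph that contains $t$ and at least one link, and in which every node other than $t$ has degree at least $2$.

\paragraph{Threads}
Let $B$ consist of $t$ and all nodes of degree at least $3$. A \emph{thread} is a path with at least one link whose ends lie in $B$ and whose inner nodes do not; again the ends may coincide. Since $H$ is connected and $t \in B$, the threads partition the links of $H$. Let $H^*$ be the multigraph on $B$ that has one edge, possibly a loop, for each thread. We identify threads with the edges of $H^*$. Every node of $B$ has the same degree in $H^*$ as in $H$. For a thread $P$, we write $H \ominus P$ for the graph obtained from $H$ by deleting the links and the inner nodes of $P$.

\paragraph{Cores}
For $X \subseteq B$, let $\delta^*(X)$ be the set of edges of $H^*$ with exactly one end in $X$. If there is a nonempty set $X \subseteq B \setminus \{t\}$ with $|\delta^*(X)| \leq 2$, then a \emph{core} of $H$ is an inclusion-wise minimal such set. Otherwise, $B$ is the only core. In both cases, a core $X$ satisfies
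\begin{equation}\label{eq:core}
|\delta^*(X)| \leq 2 \qquad \text{and} \qquad |\delta^*(Y)| \geq 3 \ \text{ for all } \emptyset \neq Y \subsetneq X.
\end{equation}
In the first case this is minimality. In the second case it follows from $\delta^*(Y) = \delta^*(B \setminus Y)$, because one of these two sets does not contain $t$.

Fix a core $X$. A \emph{candidate} is a thread with both ends in $X$. There is at least one candidate. Indeed, if $X = B$, then all threads are candidates. If $X \neq B$, then every node of $X$ has degree at least $3$, while at most two edges leave $X$.

\paragraph{Good and bad candidates}
Let $S$ be non-separating in $H$. Every thread contains at most one link of $S$, because the inner nodes between two such links would be cut off from $t$. Let $S^*$ be the set of threads that contain a link of $S$. A path in $H - S$ between two nodes of $B$ consists of entire threads, so $H^* - S^*$ is connected. We call a candidate \emph{good} if it belongs to $S^*$, \emph{bad} if it is a bridge of $H^* - S^*$, and \emph{neutral} otherwise.

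\begin{lemma}\label{lem:remove}
If the candidate $P$ is good or neutral, then $(H \ominus P) - (S \setminus P)$ is connected.
\end{lemma}

\begin{proof}
In both cases, $H^* - (S^* \cup \{P\})$ is connected. Hence all nodes of $B$ lie in one component of $(H \ominus P) - (S \setminus P)$. Every other node of $H \ominus P$ is an inner node of a thread different from $P$. As this thread contains at most one link of $S$, the node remains connected to one of its ends.
\end{proof}

\begin{lemma}\label{lem:count}
If there are $g$ good and $b$ bad candidates, then $b \leq 2g$.
\end{lemma}

\begin{proof}
We may assume $b \geq 1$. Consider the multigraph with node set $X$ whose edges are the neutral and the bad candidates. It is a subgraph of $H^* - S^*$, so no bad candidate lies on one of its cycles. Deleting the bad candidates therefore leaves $c \geq b+1 \geq 2$ components, with node sets $Y_1, \dots, Y_c$. Each $Y_i$ is a nonempty proper subset of $X$, so $|\delta^*(Y_i)| \geq 3$ by~\eqref{eq:core}.

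An edge of $\delta^*(Y_i)$ is a good candidate, a bad candidate, or an edge of $\delta^*(X)$. Edges of the first two types belong to at most two of the sets $\delta^*(Y_i)$, and edges of the third type belong to exactly one. Thus
$$3(b+1) \ \leq \ \sum_{i=1}^{c} |\delta^*(Y_i)| \ \leq \ 2g + 2b + 2,$$
which gives $b \leq 2g - 1$.
\end{proof}

\subsection{The sampling algorithm}

The algorithm is stated in Listing~\ref{alg:ears}. It removes nodes of degree $1$ whenever it can, and otherwise it removes a uniformly random candidate. Ties between several such nodes or several cores are broken by a fixed rule.

\begin{lstlisting}[caption={Sampling an ear decomposition},label=alg:ears,float]
(*$H := G$*)
while (*$H$ has a link*)
  if (*some node $v \neq t$ has degree $1$ in $H$*)
    (*Remove $v$ and its link from $H$, and record them as a pendant ear.*)
  else
    (*Find a core of $H$ and choose a candidate $P$ uniformly at random.*)
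    (*Set $H := H \ominus P$, and record $P$ as a two-sided ear.*)
  end if
end while
return (*the recorded ears in reverse order*)
\end{lstlisting}

\begin{proof}[Proof of Theorem~\ref{thm:ears}]
We first check that the algorithm always returns an ear decomposition. For $S = \emptyset$ there is no good candidate, and hence no bad one by Lemma~\ref{lem:count}. By Lemma~\ref{lem:remove}, removing any candidate therefore keeps $H$ connected, and so does removing a node of degree $1$. The node $t$ is never removed, and each iteration removes at least one link. After at most $m$ iterations, $H$ consists of $t$ alone, and the recorded ears in reverse order form an ear decomposition of $G$.

By minimality, a core $X \neq B$ induces a connected subgraph of $H^*$. It is thus a component of the graph obtained from $H^*$ by deleting at most two edges. Hence a core can be found in polynomial time by enumeration.

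It remains to bound the probability. We show by induction on the number of links that, if the algorithm is started on a connected graph $H$ containing $t$ and $S$ is non-separating in $H$, then its output splits $S$ with probability at least $3^{-|S|}$. This is trivial if $H$ has no link. Otherwise, we consider the first iteration.

\textit{Case 1: A node of degree $1$ is removed.}
Its link is a bridge of $H$ and hence does not belong to $S$. The set $S$ is non-separating in the remaining graph, so the claim follows from the induction hypothesis.

\textit{Case 2: A candidate $P$ is removed.}
Let $g$, $b$, and $u$ be the numbers of good, bad, and neutral candidates. Since $P$ contains at most one link of $S$, the output splits $S$ whenever the decomposition computed for $H \ominus P$ splits $S \setminus P$. By Lemma~\ref{lem:remove} and the induction hypothesis, this has probability at least $3^{-(|S|-1)}$ if $P$ is good, and at least $3^{-|S|}$ if $P$ is neutral. The overall probability is therefore at least
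$$\frac{3g + u}{g + b + u} \cdot 3^{-|S|} \ \geq \ 3^{-|S|},$$
where the inequality is Lemma~\ref{lem:count}.
\end{proof}

\section{Routing along ears}\label{sec:routing}

We now turn ear decompositions into a routing scheme, with the following result.

\begin{theorem}\label{thm:upper}
For every $f \geq 1$, every network with $m$ links has an $f$-resilient scheme with $\lceil 3^f (f+1) \ln(m+1) \rceil$ header values.
\end{theorem}

The idea is that a packet which is stopped on an ear can leave it at the other end. We first show that this works for an arbitrary set $F$, even if $G - F$ is disconnected, as soon as the decomposition splits a suitable subset of $F$.

\paragraph{Forward and backward parts}
Consider an ear decomposition of $G$, and fix a direction for each two-sided ear. Let $v \neq t$ be new in the ear $P$. If $P$ is two-sided, then the \emph{forward part} of $v$ is the subpath that leads from $v$ to an end of $P$ in the chosen direction, and the \emph{backward part} is the one that leads from $v$ to an end of $P$ in the opposite direction. If $P$ is pendant, both parts consist of the link of $P$. We denote the first link of the forward part by $a(v)$ and the first link of the backward part by $b(v)$.

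\begin{lemma}\label{lem:escape}
Let $F \subseteq E$ and let $S$ be an inclusion-wise maximal non-separating subset of $F$. In an ear decomposition that splits $S$, every node $v \neq t$ of $K(F)$ has a forward or a backward part without links of $F$.
\end{lemma}

\begin{proof}
Since the decomposition splits $S$, every node other than $t$ has a part without links of $S$. This part ends at $t$ or at a node that is new in an earlier ear, and all its other nodes are new in its own ear. Starting at $v$ and concatenating such parts, we thus obtain a simple $v$-$t$-path $Q$ in $G - S$.

Suppose that $Q$ contains a link $e \in F \setminus S$. By maximality of $S$, the link $e$ is a bridge of $G - S$. As it lies on one simple $v$-$t$-path of $G - S$, it lies on all of them. But $v$ belongs to $K(F)$, so there is a $v$-$t$-path in $G - F \subseteq G - S$, a contradiction. Hence $Q$ avoids $F$, and so does the part of $v$ with which $Q$ begins.
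\end{proof}

\paragraph{The scheme}
Let $\mathcal{D}_1, \dots, \mathcal{D}_N$ be ear decompositions of $G$, and let $a_j(v)$ and $b_j(v)$ be the two links of $v$ in $\mathcal{D}_j$. The \emph{ear scheme} of this list has $N$ header values and uses the rule in Listing~\ref{alg:forward}. A packet with header $j$ walks forward along its current ear of $\mathcal{D}_j$. If it is stopped, it turns around. If it is stopped again on the same ear, it moves on to the next decomposition. The direction of travel need not be stored, because it can be read off from the incoming link.

\begin{lstlisting}[caption={The rule of node $v$ for a packet with incoming link $e$ and header $j$},label=alg:forward,float]
if (*$e \neq a_j(v)$ and $a_j(v)$ is up*)
  (*Send the packet along $a_j(v)$ with header $j$.*)
else if (*$b_j(v)$ is up*)
  (*Send the packet along $b_j(v)$ with header $j$.*)
else if (*$j < N$*)
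  (*Apply this rule again with incoming link $\bot$ and header $j+1$.*)
else
  (*Discard the packet.*)
end if
\end{lstlisting}

\begin{lemma}\label{lem:scheme}
Let $F \subseteq E$ and let $S$ be an inclusion-wise maximal non-separating subset of $F$. If $\mathcal{D}_i$ splits $S$ for some $i \in [N]$, then the ear scheme withstands $F$, and every admissible run has at most $2i(n-1)$ hops.
\end{lemma}

\begin{proof}
Consider an admissible run. The header never decreases, and we call the portion of the run in which it equals $j$ \emph{phase} $j$. Each phase begins with incoming link $\bot$.

In phase $j$, a node sends the packet only along links of the ear of $\mathcal{D}_j$ in which that node is new. When the packet reaches an end $w \neq t$ of this ear, then $w$ is new in an earlier ear. In particular, the incoming link differs from $a_j(w)$, and $w$ acts as it does for incoming link $\bot$. The packet thus visits ears in strictly decreasing order. On each of them it does the following.
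\begin{itemize}
\item[(i)] It moves forward until it reaches an end of the ear, or a node $v$ at which $a_j(v)$ is down.
\item[(ii)] In the latter case, it follows the backward part of $v$. Every further inner node $w$ of the ear receives it on $a_j(w)$ and hence keeps this direction. This continues until the packet reaches an end of the ear, or until a link of the backward part of $v$ is down, which terminates the phase.
\end{itemize}
On a pendant ear, where $a_j(v) = b_j(v)$, step~(ii) terminates the phase at once.

It follows that every node sends the packet at most twice per phase, so a phase has at most $2(n-1)$ hops. It also follows that phase $j$ can end without delivery only if the packet visits a node $v$ whose forward and backward parts in $\mathcal{D}_j$ both contain a link of $F$. As the run is admissible, this node belongs to $K(F)$. By Lemma~\ref{lem:escape}, this cannot happen for $j = i$. Hence the packet reaches $t$ in phase $i$ or earlier.
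\end{proof}

\begin{lemma}\label{lem:random}
Let $\mathcal{D}_1, \dots, \mathcal{D}_N$ be drawn independently by the algorithm in Listing~\ref{alg:ears}. For every $F \subseteq E$ with $|F| \leq f$, the ear scheme fails to withstand $F$ with probability at most $\exp(-N/3^f)$.
\end{lemma}

\begin{proof}
Fix an inclusion-wise maximal non-separating subset $S$ of $F$. By Theorem~\ref{thm:ears}, the probability that none of the decompositions splits $S$ is at most $(1-3^{-f})^N \leq \exp(-N/3^f)$. The claim follows from Lemma~\ref{lem:scheme}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Lemma~\ref{lem:random} with $N = \lceil 3^f (f+1) \ln(m+1) \rceil$. There are at most $(m+1)^f$ sets $F$ with $|F| \leq f$, and the scheme fails on each of them with probability at most $(m+1)^{-(f+1)}$. It is therefore $f$-resilient with probability at least $1 - 1/(m+1)$.
\end{proof}

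\begin{remark}
The scheme can be sampled in time $3^f m^{O(1)}$, and each node stores two links per header value. Our bounds on the table size and on the number of hops are thus exponential in $f$. The number of hops, however, is governed by the actual set $F$ rather than by $f$: in a sequence of independent samples, the first decomposition that splits $S$ has expected index at most $3^{|F|}$.
\end{remark}

\section{Lower bounds}\label{sec:lower}

In this section, we show that the header must grow linearly with $f$. Both of our constructions rely on the following notion.

\paragraph{Corridors}
Fix a source $s \neq t$ and a link $e_0$ from $s$ to a node $s'$. A \emph{corridor} is a set $Y \subseteq V \setminus \{s\}$ such that the induced subgraph $G[Y]$ is a path with ends $s'$ and $t$, and $G - Y$ is connected. Let $F_Y$ be the set of all links other than $e_0$ that have exactly one end in $Y$. We call $|F_Y|$ the \emph{cost} of $Y$. The graph $G - F_Y$ consists of $G[Y]$ and $G - Y$, joined by $e_0$. It is thus connected, and all runs for $F_Y$ are admissible.

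An adversary that controls $F_Y$ can let the packet leave the corridor anywhere, without warning, and let it enter only through $e_0$. As in the directed constructions of~\cite{akker,kawashima,harada}, the header then has to describe the whole route.

\begin{lemma}\label{lem:corridor}
A source-matched scheme with $N$ header values withstands $F_Y$ for at most $N$ corridors $Y$.
\end{lemma}

\begin{proof}
For $j \in [N]$, consider a packet with source $s$ that arrives at $s'$ on $e_0$ with header $j$ and from then on finds all links up. Let $W_j$ be the set of nodes that it visits, beginning with $s'$. This set depends only on the scheme and on $j$. We show that $Y \in \{W_1, \dots, W_N\}$ whenever the scheme withstands $F_Y$.

Let the packet start at $s$. Whenever it is at a node of $Y$, the adversary declares no link to be down. Whenever it is at a node outside of $Y$, the adversary declares all links of $F_Y$ at that node to be down. Then the packet can enter $Y$ only on $e_0$. Since the scheme withstands $F_Y$, the run ends at $t \in Y$. Let $j$ be the header with which the packet enters $Y$ for the last time. From then on it stays in $Y$ and finds all links up, so the nodes it visits are exactly those of $W_j$. It also walks from one end of the path $G[Y]$ to the other, so it visits all nodes of $Y$. Hence $W_j = Y$.
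\end{proof}

\subsection{Planar networks}\label{sec:planar}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95,
  nd/.style={draw,circle,fill=white,inner sep=0pt,minimum size=6mm,font=\small},
  cor/.style={line width=1.8pt},
  uns/.style={dashed,thick}]
  \node[nd] (s) at (-1.5,0) {$s$};
  \node[nd] (p0) at (0,0) {$p_0$};
  \node[nd] (p1) at (3,0) {$p_1$};
  \node[nd] (p2) at (6,0) {$p_2$};
  \node[nd] (p3) at (9,0) {$t$};
  \foreach \i/\x in {1/1.5,2/4.5,3/7.5}{
    \node[nd] (x\i) at (\x,0.7) {$x_\i$};
    \node[nd] (y\i) at (\x,-0.7) {$y_\i$};
  }
  \draw (s) -- node[above,font=\small] {$e_0$} (p0);
  \draw[cor] (p0) -- (x1) -- (p1) -- (y2) -- (p2) -- (x3) -- (p3);
  \draw[uns] (p0) -- (y1) -- (p1) -- (x2) -- (p2) -- (y3) -- (p3);
  \draw[uns] (s) .. controls (-0.9,1.1) and (0.5,1.2) .. (x1);
  \draw      (s) .. controls (-1.3,1.7) and (3,1.8) .. (x2);
  \draw[uns] (s) .. controls (-1.8,2.4) and (5.5,2.4) .. (x3);
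  \draw      (s) .. controls (-0.9,-1.1) and (0.5,-1.2) .. (y1);
  \draw[uns] (s) .. controls (-1.3,-1.7) and (3,-1.8) .. (y2);
  \draw      (s) .. controls (-1.8,-2.4) and (5.5,-2.4) .. (y3);
\end{tikzpicture}
\caption{The network of Theorem~\ref{thm:planar} for $d = 3$. The thick path is one of the $2^d$ corridors $Y$, and the dashed links form $F_Y$.}
\label{fig:planar}
\end{figure}

\begin{theorem}\label{thm:planar}
For every $f \geq 3$, there is a planar network with at most $2f+1$ links that has $2^{\lfloor f/3 \rfloor}$ corridors of cost at most $f$. Every $f$-resilient source-matched scheme for this network uses at least $\lfloor f/3 \rfloor$ header bits.
\end{theorem}

\begin{proof}
Let $d := \lfloor f/3 \rfloor$. The network has the nodes $s$, $p_0, \dots, p_d$, and $x_i, y_i$ for $i \in [d]$, where $s' := p_0$ and $t := p_d$. The link $e_0$ joins $s$ and $p_0$. For each $i \in [d]$, both $x_i$ and $y_i$ are joined to $p_{i-1}$, to $p_i$, and to $s$. This network has $6d+1$ links and is planar; see Figure~\ref{fig:planar}.

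Let $Y$ consist of $p_0, \dots, p_d$ and of one node from each pair $\{x_i, y_i\}$. Then $G[Y]$ is a path from $s'$ to $t$, and $G - Y$ is a star with center $s$, so $Y$ is a corridor. For each $i$, the set $F_Y$ contains the link between $s$ and the chosen node and the two links between the other node and $\{p_{i-1}, p_i\}$. It contains no further links, so its size is $3d \leq f$. There are $2^d$ choices for $Y$, and the bound on the header follows from Lemma~\ref{lem:corridor}.
\end{proof}

\subsection{Networks of large girth}\label{sec:girth}

The planar construction spends three unstable links on each binary decision. In a cubic graph of large girth, a path makes one such decision at every node and leaves only one link behind. We use the theorem of Erd\H{o}s and Sachs~\cite{erdos} that for every $\gamma \geq 3$ there is a connected simple cubic graph of girth at least $\gamma$ with $2^{O(\gamma)}$ nodes.

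\begin{theorem}\label{thm:girth}
For every $f \geq 8$, there is a network with $f^{O(1)}$ links that has $2^{f - O(\log f)}$ corridors of cost $f$. Every $f$-resilient source-matched scheme for this network uses at least $f - O(\log f)$ header bits.
\end{theorem}

\begin{proof}
Let $r := \lceil 3 \log f \rceil$ and $\ell := f-2$. Let $\Gamma$ be a connected simple cubic graph of girth greater than $4r$ with $\nu = f^{O(1)}$ nodes, and fix a node $s'$ of $\Gamma$. All walks in this proof are non-backtracking, i.e., they never use the same link twice in a row. We will use several times that two different such walks with the same first node and the same last node contain a cycle in their union, so that their lengths add up to more than $4r$.

Choose one of the $3 \cdot 2^{\ell-2}$ walks $v_1, \dots, v_\ell$ with $v_1 = s'$ uniformly at random, and let $Y$ be its set of nodes. Call the walk \emph{straight} if $v_i$ and $v_j$ have distance greater than $r$ in $\Gamma$ whenever $j - i > 2r$.

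\textit{Most walks are straight.}
Fix $i$ and $j$ with $j - i > 2r$, and condition on $v_1, \dots, v_{j-2r}$. There are $2^{2r}$ equally likely ways to take the next $2r$ steps, and they end at pairwise different nodes. Fewer than $3 \cdot 2^r$ nodes have distance at most $r$ from $v_i$. Hence $v_j$ is one of them with probability at most $3 \cdot 2^{-r} \leq 3/f^3$. Summing over at most $f^2/2$ pairs, the walk fails to be straight with probability at most $3/(2f)$.

\textit{Straight walks are induced paths that leave only large components.}
Suppose that the walk is straight. Then $v_i \neq v_j$ for $i < j$, by the girth if $j - i \leq 2r$ and by straightness otherwise. So the walk is a path $Q$. We claim that no walk of length at most $r$ starts in $Y$ with a link not on $Q$ and ends in $Y$. If such a walk led from $v_i$ to $v_j$, then $|i-j| \leq 2r$ by straightness. This walk and the subpath of $Q$ from $v_i$ to $v_j$ would be different walks of total length at most $3r$, which is impossible.

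Applied to walks of length $1$, the claim shows that $\Gamma[Y] = Q$. Hence exactly $3\ell - 2(\ell-1) = f$ links of $\Gamma$ leave $Y$. As $\Gamma$ is connected, every component of $\Gamma - Y$ is entered by one of these links, so there are at most $f$ components. By the claim, the $2^{r-1}$ walks of length $r$ that leave $Y$ on a given link never return to $Y$. They end at pairwise different nodes. Thus every component of $\Gamma - Y$ has at least $2^{r-1} \geq f^3/2$ nodes.

\textit{Connecting the components.}
Let $U$ contain each node of $\Gamma$ with probability $1/f^2$, independently of the other nodes and of the walk. Call the walk \emph{suitable} if it is straight, $U$ is disjoint from $Y$, and $U$ meets every component of $\Gamma - Y$. For a straight walk, the second condition fails with probability at most $1/f$, and the third with probability at most $f (1 - 1/f^2)^{f^3/2} \leq f \exp(-f/2)$. Since
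$$\frac{3}{2f} + \frac{1}{f} + f \exp(-f/2) \ \leq \ \frac{1}{2} \qquad \text{for } f \geq 8,$$
we can fix a set $U$ for which at least half of all walks are suitable. These are at least $3 \cdot 2^{\ell-3} \geq 2^{f-4}$ walks, and at least $2^{f-4}/\nu$ of them end at the same node. We choose this node as the destination $t$.

Now let $G$ consist of $\Gamma$ and a new node $s$, which is joined to $s'$ by the link $e_0$ and to every node of $U$ by one further link. Let $Y$ be the node set of a suitable walk ending at $t$. Then $G[Y]$ is a path from $s'$ to $t$, and $G - Y$ is connected because $s$ has a neighbor in every component of $\Gamma - Y$. So $Y$ is a corridor. As $U \cap Y = \emptyset$, the set $F_Y$ consists of the $f$ links of $\Gamma$ that leave $Y$. Different induced paths starting at $s'$ have different node sets. We have thus found at least $2^{f-4}/\nu = 2^{f - O(\log f)}$ corridors of cost $f$, and Lemma~\ref{lem:corridor} completes the proof.
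\end{proof}

\subsection{Comparing the bounds}\label{sec:summary}

Theorems~\ref{thm:upper}, \ref{thm:planar}, and~\ref{thm:girth} combine to the following statement.

\begin{corollary}\label{cor:bounds}
There is a constant $c$ such that for all $f \geq 8$ and $m \geq f^c$,
$$f - O(\log f) \ \leq \ h(f,m) \ \leq \ f \log 3 + \log\log m + O(\log f).$$
Moreover, $h(f,m) = \Theta(f)$ whenever $\max\{8, \log\log m\} \leq f \leq m$. Both statements remain true if source-matched schemes are allowed.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:upper} and holds for all $f, m \geq 2$. The first lower bound is Theorem~\ref{thm:girth}. For the second, apply Theorem~\ref{thm:planar} with $\min\{f, \lfloor (m-1)/2 \rfloor\}$ in place of $f$.
\end{proof}

The term $\log\log m$ comes only from the union bound over all sets $F$. It disappears if the set of unstable links does not depend on the random choices made when the tables are set up. Call a probability distribution on schemes \emph{weakly $f$-resilient} if each $F \subseteq E$ with $|F| \leq f$ is withstood with probability at least $1/2$. The adversary that decides when the links of $F$ are down still knows the scheme that was drawn.

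\begin{corollary}\label{cor:random}
Every network has a weakly $f$-resilient distribution on schemes with $\lceil f \log 3 \rceil$ header bits. In the networks of Theorems~\ref{thm:planar} and~\ref{thm:girth}, every such distribution needs at least $\lfloor f/3 \rfloor - 1$ and $f - O(\log f)$ bits, respectively.
\end{corollary}

\begin{proof}
The first statement is Lemma~\ref{lem:random} with $N = 3^f$. For the second, suppose that the network has $M$ corridors of cost at most $f$. In expectation, a scheme from a weakly $f$-resilient distribution withstands $F_Y$ for at least $M/2$ of them. By Lemma~\ref{lem:corridor}, some scheme in the support has at least $M/2$ header values.
\end{proof}

\begin{remark}
We do not know whether $h(f,m)$ is bounded by a function of $f$ alone. A better choice of decompositions that split all non-separating sets cannot show this, because $\Omega(\log m)$ of them are needed already for sets of size $6$. To see this, join each of $k$ nodes to $t$ by three parallel links, numbered $1$, $2$, and $3$. In any ear decomposition, each of these nodes has a pair of links that is not split, namely a pair containing all links of the ear in which the node is new. Record one such pair of numbers for each node and each of $N$ given decompositions. If $k > 2 \cdot 3^N$, then three nodes have the same record. Take the links $1,2$ at the first of them, $1,3$ at the second, and $2,3$ at the third. These six links are non-separating, and none of the $N$ decompositions splits them.
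\end{remark}

\end{document}
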